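# A short self-contained proof of the purity theorem for r-separated set systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inclusion-maximal $r$-separated families of subsets of $[n]$ all have the same size if and only if $\min\{r,n-r\}\le 2$. We prove both directions from the definition, including the cases $r=1$ and $r=2$, which the proof of Danilov, Karzanov and Koshevoy imports. We use no zonotopes, plabic graphs, oriented matroids or higher Bruhat orders. The main step is a parity argument showing that a maximal 2-separated family contains a three-dimensional Boolean cube in every triple of directions.

## 1. Introduction

Sets $A,B\subseteq[n]=\{1,\dots,n\}$ *alternate* on $i_1<\dots<i_k$ if these elements lie alternately in $A\setminus B$ and $B\setminus A$, starting with either. The sets are *$r$-separated* if they do not alternate on any $r+2$ elements. A family is $r$-separated if every two of its members are. "Maximal" always means maximal by inclusion. Call $(n,r)$ *pure* if all maximal $r$-separated families in $2^{[n]}$ have the same size.

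**Theorem** (Galashin–Postnikov [GP]; Theorem 1.1 of [DKK1]). *Let $1\le r\le n-1$. Then $(n,r)$ is pure if and only if $\min\{r,n-r\}\le2$.*

### Previous proofs

Leclerc and Zelevinsky [LZ] proved purity for $r=1$, and Galashin [G] proved it for $r=2$. Galashin's proof assembles plabic tilings into a three-dimensional zonotopal tiling. It relies on the purity theorem for weakly separated families [DKK0, OPS] and on the plabic tilings of [OPS]. Yoo [Y] gave a short lattice-path argument for weak separation, but it does not cover 2-separated families in $2^{[n]}$.

Galashin and Postnikov obtained the full classification within a theory of purity for oriented matroids. The simplest proof I know of is that of Danilov, Karzanov and Koshevoy [DKK1]; see also their survey [DKK2]. They quote [LZ] and [G] for $r\le2$, give a counterexample for $(n,r)=(6,3)$, and transfer it to larger parameters geometrically. The transfer uses the bijection of [GP] between largest separated families and zonotopal tilings, contraction and expansion of tilings, and a lifting theorem from the theory of higher Bruhat orders.

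### What is new

The theorem is not new. The contribution is a proof that uses none of the results above, and no other external theorem.

* For $r=2$, a parity argument (Lemma 5 and Proposition 6) replaces the purity theorem for weak separation and all the tiling geometry.
* One counting lemma (Lemma 2) replaces the geometric transfer in [DKK1]. It also derives the case $r=1$ from the case $r=2$.

Several ingredients are borrowed, and all are proved here. Lemma 1 uses the induction behind the Sauer–Shelah lemma [Sa, Sh] and its reverse form [BR]. Lemma 2 is the counterpart of the reductions in [GP] and [DKK1, §5]. Galashin's proof also works upward level by level, triangulating polygons compatibly with the family, and Lemmas 3 and 4 are versions of that step. Pushing a cycle off its lowest vertex, as in Lemma 5, is a standard device of combinatorial Morse theory [BB]. The example in Section 4 is that of [DKK1].

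**Notation.** We write $Xab$ for $X\cup\{a,b\}$ when $a,b\notin X$, and similarly for other numbers of elements. For disjoint $X,T\subseteq[n]$, the *cube* with *base* $X$ and *type* $T$ is the family
$$[X;T]=\{X\cup U:U\subseteq T\}.$$
It is a *$k$-cube* if $|T|=k$. A 2-cube is a *square*.

## 2. Counting

In this section we allow all $n\ge0$ and $r\ge-1$. A $(-1)$-separated family has at most one member. Put
$$\Phi(n,r)=\binom n0+\binom n1+\dots+\binom n{r+1}.$$
Then $\Phi(n,r)=\Phi(n-1,r)+\Phi(n-1,r-1)$ for $n\ge1$ and $r\ge0$.

For $\mathcal F\subseteq2^{[n]}$ with $n\ge1$, define
$$\begin{aligned}
\mathcal F'&=\{X\subseteq[n-1]: X\in\mathcal F\text{ or }Xn\in\mathcal F\},\\
\mathcal F''&=\{X\subseteq[n-1]: X\in\mathcal F\text{ and }Xn\in\mathcal F\}.
\end{aligned}$$
Clearly
$$|\mathcal F|=|\mathcal F'|+|\mathcal F''|.\tag{1}$$
If $\mathcal F$ is $r$-separated with $r\ge0$, then so is $\mathcal F'$. Moreover $\mathcal F''$ is $(r-1)$-separated: if $A,B\in\mathcal F''$ alternate on $r+1$ elements, the last of which is in $A$, then $A$ and $Bn$ alternate on $r+2$ elements.

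**Lemma 1.**

(a) *The largest size of an $r$-separated family in $2^{[n]}$ is $\Phi(n,r)$.*

(b) *If a family $\mathcal F\subseteq 2^{[n]}$ contains cubes of $t$ different types, then $|\mathcal F|\ge t$.*

*Proof.* (a) The upper bound is trivial if $n=0$ or $r=-1$. It follows in general from (1) by induction.

To attain it, encode a set by its indicator word preceded by a zero, $0x_1\dots x_n$. Exactly $\Phi(n,r)$ such words change value at most $r+1$ times. The corresponding sets form an $r$-separated family. Indeed, if $A,B$ alternate on $r+2$ elements, the first of which is in $A$, then the word of $A$ changes value at least $r+2$ times.

(b) The case $n=0$ is trivial. A cube of type $T$ in $\mathcal F$ gives a cube of type $T$ in $\mathcal F'$ if $n\notin T$, and a cube of type $T\setminus\{n\}$ in $\mathcal F''$ if $n\in T$. Now use (1) and induction. ∎

Thus $(n,r)$ is pure exactly when every $r$-separated family in $2^{[n]}$ extends to one of size $\Phi(n,r)$.

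**Lemma 2.** *Let $r\ge0$. If $(n+1,r)$ or $(n+1,r+1)$ is pure, then so is $(n,r)$.*

*Proof.* Let $\mathcal A\subseteq2^{[n]}$ be $r$-separated.

If $(n+1,r)$ is pure, extend $\mathcal A$ to an $r$-separated $\mathcal F\subseteq2^{[n+1]}$ of size $\Phi(n+1,r)$. Then $\mathcal F'$ is $r$-separated and contains $\mathcal A$. By (1) and Lemma 1(a),
$$|\mathcal F'|\ge\Phi(n+1,r)-\Phi(n,r-1)=\Phi(n,r).$$

Suppose instead that $(n+1,r+1)$ is pure. The sets $A$ and $A\cup\{n+1\}$, for $A\in\mathcal A$, form an $(r+1)$-separated family, because the new element lengthens an alternation by at most one. Extend it to an $(r+1)$-separated $\mathcal F\subseteq 2^{[n+1]}$ of size $\Phi(n+1,r+1)$. Then $\mathcal F''$ is $r$-separated and contains $\mathcal A$, and
$$|\mathcal F''|\ge\Phi(n+1,r+1)-\Phi(n,r+1)=\Phi(n,r).\qquad∎$$

## 3. Purity for r = 2

Let $n\ge3$, and place $1,\dots,n$ clockwise on a circle. Two chords *cross* if they have four distinct ends and intersect. Say that sets $A,B$ *cross* if they are not 2-separated. Equivalently, a chord with ends in $A\setminus B$ crosses a chord with ends in $B\setminus A$.

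We view a set $P\subseteq[n]$ as a convex polygon, with sides and diagonals. An *arc* of $P$ is a set of cyclically consecutive elements of $P$, possibly $\emptyset$ or $P$. An arc of $P$ crosses no subset of $P$.

**Lemma 3.** *If $|P|\ge4$ and $\mathcal H\subseteq2^P$ is 2-separated, then some diagonal $\{a,b\}$ of $P$ crosses no member of $\mathcal H$.*

*Proof.* If all members of $\mathcal H$ are arcs of $P$, any diagonal will do. Otherwise, among the members that are not arcs, let $A$ have the lexicographically least indicator word. It has two successive elements $a<b$ with a point of $P$ between them. They form a diagonal, since otherwise $a=\min P$ and $b=\max P$, and $A=\{a,b\}$ would be an arc.

Suppose that $B\in\mathcal H$ crosses $\{a,b\}$. Then $B$ is not an arc, $a,b\notin B$, and some $p\in B$ satisfies $a<p<b$. Note that $p\notin A$. By the choice of $A$, the least element $x$ at which $A$ and $B$ differ lies in $B\setminus A$. Since $a\in A\setminus B$, we have $x<a$. So $A$ and $B$ alternate on $x<a<p<b$, a contradiction. ∎

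For the rest of this section, fix a maximal 2-separated family $\mathcal F\subseteq2^{[n]}$. Any set that crosses no member of $\mathcal F$ belongs to $\mathcal F$. In particular, all arcs of $[n]$ do.

For $X\in\mathcal F$, let $G_X$ be the graph on $[n]\setminus X$ in which $ab$ is an edge when the square $[X;ab]$ is contained in $\mathcal F$.

**Lemma 4.**

(a) *If $abc$ is a triangle of $G_X$, then $[X;abc]\subseteq\mathcal F$.*

(b) *Every cycle of length at least 4 in $G_X$ has two non-consecutive vertices that are adjacent in $G_X$.*

*Proof.* (a) Only $Xabc\in\mathcal F$ needs proof. Any two elements of $Xabc$ lie together in one of its subsets $Xab$, $Xac$, $Xbc$. So a set crossing $Xabc$ crosses one of these three members of $\mathcal F$. Hence no member of $\mathcal F$ crosses $Xabc$.

(b) Two edges $ab$, $cd$ of $G_X$ cannot cross, since $Xab$ and $Xcd$ do not. Let $P$ be the vertex set of the cycle. For any edge of the cycle, the remaining vertices form a path, which must stay on one side of that edge. So the $|P|$ edges of the cycle are exactly the sides of the polygon $P$.

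Apply Lemma 3 to the 2-separated family $\{W\cap P:W\in\mathcal F\}$ to get a diagonal $\{a,b\}$. We already have $X,Xa,Xb\in\mathcal F$, so it suffices to show that no $W\in\mathcal F$ crosses $Xab$.

Suppose that some $W$ does. Then a chord $pq$ with ends in $W\setminus Xab$ crosses a chord with ends in $Xab\setminus W$. The latter chord must be $ab$, because $W$ crosses neither $Xa$ nor $Xb$. Thus $a,b\notin W$, and $p,q$ lie on opposite sides of $ab$.

We claim that $W\cap P$ has a point strictly on the same side of $ab$ as $p$. This is clear if $p\in P$. Otherwise, let $u,v$ be the first points of $P$ met when moving from $p$ in the two directions around the circle. Each of them is $a$, or $b$, or on the same side of $ab$ as $p$. Therefore $uv$ crosses $pq$, and $p,q\in W\setminus Xuv$. But $uv$ is a side of $P$, so $Xuv$ belongs to $\mathcal F$ and does not cross $W$. Hence $u$ or $v$ lies in $W$. That point is neither $a$ nor $b$, which proves the claim.

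The same argument applies to $q$. So $W\cap P$ crosses $\{a,b\}$, contrary to the choice of the diagonal. ∎

We now add sets of squares, and sets of graph edges, modulo 2; that is, *sum* means symmetric difference. A set of squares is *closed* if every 1-cube is contained in an even number of them. Sums of closed sets are closed.

The *boundary* $\partial C$ of a 3-cube $C=[X;abc]$ consists of its six squares
$$[X;ab],\quad[X;ac],\quad[X;bc],\qquad[Xc;ab],\quad[Xb;ac],\quad[Xa;bc].\tag{2}$$
It is closed, since each 1-cube in $C$ lies in exactly two of these squares.

**Lemma 5.** *Every closed set $S$ of squares contained in $\mathcal F$ is a sum of boundaries of 3-cubes contained in $\mathcal F$.*

*Proof.* Suppose that $S\ne\emptyset$. Among the bases of its squares choose one, $X$, of least size $k$. Let $H$ be the subgraph of $G_X$ formed by the edges $ab$ with $[X;ab]\in S$.

A square containing the 1-cube $\{X,Xa\}$ either has the form $[X;ab]$ or has a base of size $k-1$. The second kind does not occur in $S$. Since $S$ is closed, all degrees in $H$ are even, and so $H$ is a sum of cycles. By Lemma 4(b), each cycle of length at least 4 in $G_X$ is a sum of two shorter cycles of $G_X$. Hence $H$ is a sum of triangles of $G_X$.

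For each of these triangles $abc$, the cube $[X;abc]$ lies in $\mathcal F$ by Lemma 4(a). Add the boundaries of these cubes to $S$. The result is again a closed set of squares in $\mathcal F$. By (2), all squares with base $X$ have disappeared, and the only other squares affected have bases of size $k+1$.

Repeating this step removes all bases of size $k$, then all bases of size $k+1$, and so on. Sizes are bounded by $n$, so we reach the empty set. Thus $S$ is the sum of the boundaries that were added. ∎

**Proposition 6.** *The family $\mathcal F$ contains a cube of every three-element type. Consequently $|\mathcal F|=\Phi(n,2)$, and $(n,2)$ is pure.*

*Proof.* For distinct $a,b\in[n]$, let $I(a,b)$ be the set of points strictly between $a$ and $b$, going clockwise from $a$. The square $Q(a,b)=[I(a,b);ab]$ consists of four arcs, so it lies in $\mathcal F$. Let $S$ be the set of these $n(n-1)$ squares.

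To see that $S$ is closed, fix $a$ and count the 1-cubes of type $\{a\}$. The square $Q(a,b)$ contains two of them, with bases $I(a,b)$ and $I(a,b)\cup\{b\}$. As $b$ runs clockwise from the successor of $a$ to its predecessor, the second base for each $b$ is the first base for the next. So modulo 2 only the bases $\emptyset$ and $[n]\setminus\{a\}$ remain. By reflection, the same two bases remain from the squares $Q(b,a)$, and the two contributions cancel.

Now fix distinct $a,b,c$. Call a square *marked* if it has type $\{a,b\}$ and its base contains $c$. Exactly one square of $S$ is marked, since $c$ lies in exactly one of $I(a,b)$ and $I(b,a)$. By Lemma 5, some 3-cube $C\subseteq\mathcal F$ therefore has an odd number of marked squares in its boundary. This cube has the form $[X;abe]$, and exactly one of $[X;ab]$ and $[Xe;ab]$ is marked. Hence $e=c$, so $C$ has type $\{a,b,c\}$.

Passing to subcubes, $\mathcal F$ contains cubes of all $\Phi(n,2)$ types of size at most 3. Lemma 1(b) gives $|\mathcal F|\ge\Phi(n,2)$, and Lemma 1(a) gives equality. ∎

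## 4. The pair (6, 3) is not pure

Start with $\{1,3,5\}$ and toggle the elements $1,2,\dots,6,1,2,\dots,6$ in turn. This gives a cycle of twelve sets, indexed modulo 12:

| $i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $A_i$ | 135 | 35 | 235 | 25 | 245 | 24 | 246 | 1246 | 146 | 1346 | 136 | 1356 |

Two subsets of $[6]$ fail to be 3-separated exactly when, for some $j\in[6]$, their indicator words on $[6]\setminus\{j\}$ are $01010$ and $10101$. The two sets with the first word are $A_{j-1}$ and $A_j$. The two with the second are $A_{j+5}$ and $A_{j+6}$. So the non-separated pairs are exactly
$$\{A_i,A_k\}\quad\text{with}\quad k-i\equiv5,\ 6\text{ or }7\pmod{12}.$$

Take the 52 sets not in the table together with $A_1,A_5,A_9$. This family is 3-separated. It is maximal, because $A_1$ excludes the indices $6,7,8$, the set $A_5$ excludes $10,11,0$, and $A_9$ excludes $2,3,4$. Its size is $55<57=\Phi(6,3)$, so $(6,3)$ is not pure.

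## 5. Proof of the Theorem

Suppose that $\min\{r,n-r\}\le2$.

* If $r=2$, apply Proposition 6.
* If $r=1$, then $(n+1,2)$ is pure, so $(n,1)$ is pure by Lemma 2.
* If $n=r+1$, any two sets are $r$-separated, and $2^{[n]}$ is the only maximal family.
* If $n=r+2$, the only non-separated pair consists of the set of odd elements and the set of even elements. Every maximal family has $2^n-1$ members.

Conversely, suppose that $r\ge3$, $n-r\ge3$, and $(n,r)$ is pure. By Lemma 2 we may lower both parameters $r-3$ times, so $(n-r+3,3)$ is pure. We may then lower the first parameter to 6, so $(6,3)$ is pure. This contradicts Section 4. ∎

**Remark.** The purity theorem for weakly separated $k$-sets [DKK0, OPS], which is an input to Galashin's proof, can now be deduced from Proposition 6. For sets of equal size, weak separation is the same as 2-separation. By [LZ, Theorem 1.3], a weakly separated family of $k$-subsets of $[n]$ has at most $k(n-k)+1$ members. Since
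$$\sum_{k=0}^n\bigl(k(n-k)+1\bigr)=\Phi(n,2),$$
every maximal 2-separated family in $2^{[n]}$ attains this bound for every $k$. So every weakly separated family of $k$-sets extends to one of size $k(n-k)+1$. The cited bound is used only in this remark.

## References

[BB] M. Bestvina and N. Brady, Morse theory and finiteness properties of groups, *Invent. Math.* 129 (1997), 445–470.

[BR] B. Bollobás and A. J. Radcliffe, Defect Sauer results, *J. Combin. Theory Ser. A* 72 (1995), 189–208.

[DKK0] V. I. Danilov, A. V. Karzanov and G. A. Koshevoy, On maximal weakly separated set-systems, *J. Algebraic Combin.* 32 (2010), 497–531.

[DKK1] V. I. Danilov, A. V. Karzanov and G. A. Koshevoy, Cubillages on cyclic zonotopes, membranes, and higher separation, arXiv:1810.05517.

[DKK2] V. I. Danilov, A. V. Karzanov and G. A. Koshevoy, Cubillages of cyclic zonotopes, arXiv:1902.07156.

[G] P. Galashin, Plabic graphs and zonotopal tilings, arXiv:1611.00492.

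[GP] P. Galashin and A. Postnikov, Purity and separation for oriented matroids, arXiv:1708.01329.

[LZ] B. Leclerc and A. Zelevinsky, Quasicommuting families of quantum Plücker coordinates, *Amer. Math. Soc. Transl. Ser. 2* 181 (1998), 85–108.

[OPS] S. Oh, A. Postnikov and D. E. Speyer, Weak separation and plabic graphs, arXiv:1109.4434.

[Sa] N. Sauer, On the density of families of sets, *J. Combin. Theory Ser. A* 13 (1972), 145–147.

[Sh] S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, *Pacific J. Math.* 41 (1972), 247–261.

[Y] H. Yoo, On the purity of maximal weakly separated set families, arXiv:1111.6404.
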